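\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thnonumber}{Theorem}
\newtheorem{claim}{Claim}
\renewcommand{\theclaim}{\Alph{claim}}
\newenvironment{clproof}{\begin{proof}[Proof of the claim]}{\end{proof}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mat}{\F_q^{n \times m}}

\begin{document}

\title{Hyperplanes of Supercodes and the Non-Density of MRD Codes}
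\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Byrne and Ravagnani that $\F_q$-linear MRD codes are not dense, either for large field size or for a large number of columns. A code whose dimension exceeds the Singleton-type bound by one contains $q+1$ pairwise non-proportional matrices of small rank, and most of its hyperplanes contain one of them. It follows that the proportion of non-MRD codes is larger than $1/2+1/(q+1)$ for all non-trivial parameters. This inequality implies both asymptotic bounds of Byrne and Ravagnani, with no error term, as well as their non-asymptotic bound.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section*{Introduction}

A basic question about any class of optimal codes is whether a code picked at random is likely to belong to it. In the Hamming metric, almost all linear codes of given length and dimension over a large field are MDS. The corresponding objects in the rank metric are the \emph{maximum rank distance} (MRD) codes of Delsarte~\cite{del}. These exist over every finite field, and yet they are not the typical linear spaces of matrices. This is the main result of Byrne and Ravagnani~\cite{BR}, which reads as follows.

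\begin{thnonumber}
Let $2 \le d \le n$ be integers. For $m \ge n$ and a prime power $q$, write $N_{q,m}$ for the number of subspaces of $\mat$ of dimension $m(n-d+1)$, and $N'_{q,m}$ for the number of those that contain a non-zero matrix of rank at most $d-1$. For each $\varepsilon>0$ there are integers $q_\varepsilon$ and $m_\varepsilon$ with
\begin{align*}
\frac{N'_{q,m}}{N_{q,m}} &\ge \frac12-\varepsilon && \mbox{for all $m \ge n$ and $q \ge q_\varepsilon$,}\\
\frac{N'_{q,m}}{N_{q,m}} &\ge \frac12\left(\frac{q}{q-1}-\frac{1}{(q-1)^2}\right)-\varepsilon && \mbox{for all $q$ and $m \ge m_\varepsilon$.}
\end{align*}
\end{thnonumber}

In this paper we derive both statements from the single inequality
$$\frac{N'_{q,m}}{N_{q,m}} > \frac12+\frac{1}{q+1} \qquad \mbox{for all $q$ and all $m \ge n$.}$$
The idea is to view a random code as a random hyperplane of a supercode with one more dimension, and to keep that supercode fixed. A dimension count shows that \emph{every} such supercode contains $q+1$ pairwise non-proportional matrices of rank less than $d$. Two terms of inclusion-exclusion then show that fewer than half of its hyperplanes avoid them all.

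Several approaches to this problem are known. The proof in~\cite{BR} combines duality, partial spreads, partition-balanced families and M\"obius inversion, and then estimates an alternating sum of $q$-binomial coefficients separately for each limit. Antrobus and Gluesing-Luerssen~\cite{AGL} independently established non-density through the enumeration of matrices with no eigenvalue in $\F_q$. Gruica and Ravagnani~\cite{GR} proved that MRD codes are sparse as $q \to +\infty$ unless $n=d=2$. They use a second moment argument for common complements, and compute the moments with theorems of Crapo--Rota and Stanley. For fixed $m$, Asgarli, Duan, Kaplan and Lai~\cite{ADKL} recover the limits as $q \to +\infty$ from Chebyshev's inequality, the Lang--Weil bound and the Chebotarev density theorem. For most parameters, these three papers give sharper asymptotic information than the theorem above.

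The most direct route that we know from the literature is to apply the second moment bound for cones of~\cite[Section~3]{GR} to the set of matrices of rank less than $d$. It requires the enumeration of matrices by rank, two moments over the Grassmannian, the Cauchy--Schwarz inequality, and an estimate of the resulting expression that is uniform in the other parameter. For $n=d=2$ and $m \to +\infty$ it yields $1/2+1/(2q)$. Fixing a supercode removes these steps: only $q+1$ matrices are involved, and the probabilities attached to them are $1/q$ and at most $1/q^2$, whatever $m$, $n$ and $d$ are. In particular, our proof uses no $q$-binomial coefficients and no limits.

The passage to a supercode is the contribution of this paper, and the two counts that follow it are of a familiar kind. Averaging over the spaces of matrices with columns in a given subspace is standard in proofs of the rank metric MacWilliams identities; see~\cite[Section~2]{GKR}. The same spaces appear in~\cite{BR,GR}. Obtaining the constant $1/2$ from a truncated inclusion-exclusion over $q$ events is an idea of~\cite{BR}, where it is applied to different events. In our setting it becomes the classical estimate for a union of lines in a finite plane, known from the Kakeya problem~\cite{BM}.

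\subsection*{Outline} Section~\ref{sec:codes} fixes the terminology. Section~\ref{sec:main} contains the entire proof of the theorem above. Section~\ref{sec:further} is a supplement, in which we recover the non-asymptotic bound of~\cite{BR} and the sparsity of MRD codes over large fields.

\section{Matrix Rank-Metric Codes}\label{sec:codes}

\begin{notation}
In the sequel, $q$ is a prime power and $d,n,m$ are integers with $2 \le d \le n \le m$. We put $k:=m(n-d+1)$, so that $2 \le k \le mn-2$.
\end{notation}

\begin{definition}
A \textbf{code} is an $\F_q$-linear subspace $\mC \le \mat$. A \textbf{hyperplane} of a code is a subspace of codimension one in it. A code of dimension $k$ is \textbf{MRD} if all of its non-zero matrices have rank at least $d$.
\end{definition}

This agrees with the usual definition, since $k$ is the largest dimension that the Singleton-type bound~\cite[Theorem~5.4]{del} permits for minimum rank distance $d$.

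\begin{notation}
We write $\mF$ for the family of $k$-dimensional codes in $\mat$, and $\mF'$ for the family of those that are not MRD. Thus $|\mF|=N_{q,m}$ and $|\mF'|=N'_{q,m}$.
\end{notation}

\section{Most $\F_q$-Linear Codes Are not MRD}\label{sec:main}

We first prove the inequality announced in the Introduction, and then compare it with the two asymptotic bounds.

\begin{theorem}\label{main}
We have
$$\frac{|\mF'|}{|\mF|} > \frac12+\frac{1}{q+1}.$$
\end{theorem}

\begin{proof}
All $k$-dimensional codes lie in equally many $(k+1)$-dimensional codes. Hence a uniformly random hyperplane of a uniformly random $(k+1)$-dimensional code is uniformly distributed in $\mF$. It is therefore enough to fix a code $\mE$ of dimension $k+1$, and to show that the proportion of MRD codes among its hyperplanes is less than $1/2-1/(q+1)$.

List the non-zero matrices of rank less than $d$ in $\mE$, up to scalar multiples, as $x_0,x_1,\dots,x_s$.

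\begin{claim}\label{clA}
We have $s \ge q^{n-d+1} \ge q$.
\end{claim}

\begin{clproof}
Pick a non-zero column $v_i$ of each $x_i$. If $U \le \F_q^n$ has dimension $d-1$, then the matrices with all columns in $U$ form a space of dimension $m(d-1)=mn-k$, which must meet $\mE$ non-trivially. So every such $U$ contains some $v_i$. By symmetry, a given non-zero vector lies in a fraction $(q^{d-1}-1)/(q^n-1)<q^{-(n-d+1)}$ of the spaces $U$. Therefore $s+1>q^{n-d+1}$.
\end{clproof}

An MRD hyperplane of $\mE$ does not contain $x_0$, so it is the kernel of one of the $q^k$ linear forms $f:\mE \to \F_q$ with $f(x_0)=1$. Choose such a form uniformly at random, and for $1 \le i \le s$ let $A_i$ be the event that $f(x_i)=0$. Then $\ker(f)$ is MRD if and only if no $A_i$ occurs.

\begin{claim}\label{clB}
We have $\Pro[A_i]=1/q$ for all $i$, and $\Pro[A_i \cap A_j] \le 1/q^2$ for all $i \ne j$.
\end{claim}

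\begin{clproof}
In any basis of $\mE$ containing $x_0$, the values of $f$ on the other basis vectors are uniform and independent. This gives the first statement, and also the second when $x_0,x_i,x_j$ are linearly independent. Otherwise $x_0 \in \langle x_i,x_j \rangle$, and then $A_i \cap A_j$ is empty because $f(x_0)=1$.
\end{clproof}

By Claim~\ref{clA} the events $A_1,\dots,A_q$ are defined. Inclusion-exclusion, truncated after the pairs, and Claim~\ref{clB} give
$$\Pro[\ker(f) \mbox{ is MRD}] \le 1-\sum_{i=1}^q \Pro[A_i]+\sum_{1 \le i<j \le q}\Pro[A_i \cap A_j] \le \binom{q}{2}\frac{1}{q^2}=\frac{q-1}{2q}.$$
Thus at most $q^{k-1}(q-1)/2$ hyperplanes of $\mE$ are MRD, out of a total of $1+q+\cdots+q^k>q^{k-1}(q+1)$. Their proportion is less than
\begin{equation*}
\frac{q-1}{2(q+1)}=\frac12-\frac{1}{q+1}. \qedhere
\end{equation*}
\end{proof}

\begin{corollary}
Both inequalities of the theorem in the Introduction hold with $\varepsilon=0$, for all prime powers $q$ and all $m \ge n$.
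\end{corollary}

\begin{proof}
The first is immediate from Theorem~\ref{main}. For the second, $q(q-2)<(q-1)^2$ gives
\begin{equation*}
\frac12\left(\frac{q}{q-1}-\frac{1}{(q-1)^2}\right)=\frac12+\frac{q-2}{2(q-1)^2}<\frac12+\frac{1}{2q}<\frac12+\frac{1}{q+1}. \qedhere
\end{equation*}
\end{proof}

\begin{remark}
The constant $1/2$ in Theorem~\ref{main} cannot be increased. Indeed, for $m=n=d=2$ the ratio $|\mF'|/|\mF|$ tends to $1/2$ as $q \to +\infty$, by~\cite[Corollary~VII.5]{AGL}.
\end{remark}

\section{Further Density Estimates}\label{sec:further}

Byrne and Ravagnani obtain their asymptotic statements from a bound that holds for all parameters~\cite[Theorem~6.1]{BR}. We check that Theorem~\ref{main} implies this bound too.

\begin{notation}
Let $t:=mn-k=m(d-1)$, and fix a code $\mD$ of dimension $t$. We write $\Lambda$ for the number of codes $\mC \in \mF$ with $\mC \cap \mD \ne \{0\}$. This is the number called $\Lambda(q;mn,m(d-1),k)$ in~\cite{BR}.
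\end{notation}

\begin{corollary}
The number of non-MRD codes of dimension $k$ satisfies
\begin{equation}\label{finite}
|\mF'| \ge q\,\Lambda\left(1-\frac{(q^k-1)(q^{mn-k}-1)}{2(q^{mn}-q^{mn-k})}\right).
\end{equation}
\end{corollary}

\begin{proof}
Put $z:=1/q$, so that the factor in parentheses equals $(1+z^t)/2$. The space $\mD$ has $q^{kt}$ complements, and $|\mF|=\prod_{i=1}^t (q^{k+i}-1)/(q^i-1)$. Hence
$$1-\frac{\Lambda}{|\mF|}=\frac{q^{kt}}{|\mF|} \ge \prod_{i=1}^t(1-z^i) \ge (1-z)(1-z^2-\cdots-z^t)=1-z-z^2+z^{t+1},$$
that is, $q\Lambda/|\mF| \le 1+z-z^t$. Since $t \ge 2$, the right-hand side of (\ref{finite}) divided by $|\mF|$ is at most
$$\frac{(1+z-z^t)(1+z^t)}{2} \le \frac{1+z+z^3}{2} \le \frac12+\frac{z}{1+z}=\frac12+\frac{1}{q+1},$$
where the second inequality holds because $(1+z)(1+z^2) \le 15/8<2$. Now apply Theorem~\ref{main}.
\end{proof}

The proof of Theorem~\ref{main} uses only $q$ of the events $A_i$. Using all of them shows that, for $n \ge 3$, the proportion of MRD codes tends to $0$ as $q \to +\infty$. This fact is due to Gruica and Ravagnani~\cite[Theorem~5.9]{GR}.

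\begin{proposition}\label{sparse}
The proportion of MRD codes in $\mF$ is at most $q^{-\max\{n-d,\,d-2\}}$.
\end{proposition}

\begin{proof}
In the proof of Theorem~\ref{main}, let $Z$ count the events among $A_1,\dots,A_s$ that occur. By Claim~\ref{clB}, $Z$ has mean $s/q$ and variance at most $s/q$. Chebyshev's inequality and Claim~\ref{clA} give $\Pro[Z=0] \le q/s \le q^{-(n-d)}$. As $\mE$ has more than $q^k$ hyperplanes, the proportion of MRD codes among them is at most $q^{-(n-d)}$. Averaging over $\mE$ gives the same bound in $\mF$.

By Delsarte's duality theorem~\cite{del} (see also~\cite[Section~3]{GKR}), a code is MRD of minimum distance $d$ if and only if its dual under the trace product is MRD of minimum distance $n-d+2$. The proportion of MRD codes is thus unchanged when $d$ is replaced by $n-d+2$, which yields the bound $q^{-(d-2)}$.
\end{proof}

\begin{remark}
Proposition~\ref{sparse} is uniform in $m$. For fixed $m$, the estimate of~\cite{GR} is $\mathcal{O}(q^{1-(d-1)(n-d+1)})$. The two exponents agree when $d \in \{2,n\}$, and that of~\cite{GR} is better when $2<d<n$.
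\end{remark}

\end{document}
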